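\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Sp}{{\bf S}}
\newcommand{\pf}{\noindent{\it Proof.\:} }
\newcommand{\done}{\ {\bf q.e.d.}\medskip}

\begin{document}

\title{Helfrich Spheres without Axial Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every positive spontaneous curvature we construct infinitely many embedded, real analytic, genus zero critical points of the Helfrich energy which are not surfaces of revolution and do not satisfy the reduced membrane equation. They have three or four long arms, their energies tend to zero, and their only symmetry may be a single reflection. We also obtain immersed examples with any larger number of arms.

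These surfaces come from a general theorem for closing the ends of a constant mean curvature surface. The embedded examples are shown to be unstable.

\medskip\noindent{\sc Key Words.} Helfrich Energy, Hopf's Theorem, Reduced Membrane Equation, Delaunay Ends.

\noindent{\sc MSC Classification (2020).} 49Q10, 53A05, 53A10.
\end{abstract}

\maketitle

\section{Introduction}

In the model of Helfrich (\cite{H}), the equilibrium shapes of a closed lipid bilayer are the critical points of
$$\mathcal H[\Sigma]:=\int_\Sigma(H+c_o)^2\,d\Sigma\,,$$
where $H$ is the mean curvature and the constant $c_o$ is the spontaneous curvature. These \emph{Helfrich surfaces} solve the fourth order equation
$$\Delta H+2(H+c_o)\left(H[H-c_o]-K\right)=0\,,$$
in which $K$ is the Gaussian curvature. A closed solution of genus zero is called a \emph{Helfrich sphere}. We use the outward normal $\nu$, so that for $c_o>0$ the round sphere of radius $1/c_o$ has zero energy.

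Two classical theorems suggest that Helfrich spheres should be very symmetric. Those of zero energy are round by Hopf's theorem (\cite{Ho}). When $c_o=0$, Bryant's classification (\cite{B}) shows that a Helfrich sphere is round as soon as it is embedded or has energy less than $16\pi$.

For $c_o\ne0$, Palmer and P\'ampano (\cite{PP2}) proved that a smooth axially symmetric Helfrich sphere with nonconstant mean curvature satisfies, in suitable coordinates, the \emph{reduced membrane equation}
\begin{equation}\label{RME}
H+c_o=-\frac{\nu_3}{z}\,.
\end{equation}
They found nonsymmetric solutions of \eqref{RME} with boundary in \cite{PP3}, and they factored the second variation of $\mathcal H$ at solutions of \eqref{RME} in \cite{PP4}. With L\'opez (\cite{LPP}) they characterized the axially symmetric Helfrich spheres and gave numerical evidence that these form an infinite discrete family. This leaves a basic question. Must an embedded Helfrich sphere be axially symmetric, or at least satisfy \eqref{RME}?

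We show that the answer is no. \emph{For every $c_o>0$ there are infinitely many embedded Helfrich spheres which are not axially symmetric and do not satisfy \eqref{RME} in any coordinates} (Theorem \ref{main}). Their energies tend to zero, so there is no energy gap either. Their symmetry group can be that of a regular triangle or square in $\R^3$, or it can be generated by one reflection. The surfaces have three or four long arms, and we also obtain immersed examples with any number $k\ge3$ of arms (Theorem \ref{immersed}). As far as we know, no embedded Helfrich sphere without axial symmetry was known before. Branched ``starfish'' vesicles have been observed and computed numerically in a model with constraints (\cite{WDS}); no constraints are imposed here.

We start from a complete surface with $H\equiv-c_o$ whose ends are asymptotic to unduloids. Each end carries a conserved force $f_j>0$, which prevents it from closing. Along an axially symmetric solution of \eqref{RME} this force varies slowly, and a long arm can close smoothly at a tip. Theorem \ref{glue} says that all the ends can be replaced by such arms if the surface is a nondegenerate critical point, on its moduli space, of a function $\sum w_j\Psi(f_j)$. Here $\Psi$ is explicit and the weights encode the numbers of necks on the arms.

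Suitable critical points come from the classification of coplanar surfaces by Grosse-Brauckmann, Kusner and Sullivan (\cite{GKS1,GKS2}), together with their nondegeneracy theorem with Korevaar and Ratzkin (\cite{GKKRS}). In that classification they correspond to polygons which run once along a great circle. The linear theory we use is that of Kusner, Mazzeo and Pollack (\cite{KMP}) and Mazzeo and Pacard (\cite{MP}), and the reduction to finite dimensions follows the usual pattern of gluing constructions (\cite{Ka,MP}). The new difficulty is that the necks degenerate near the tips. The nonlinear form of the factorization in \cite{PP4} gives estimates which are independent of the sizes of the necks. In the last section we compute a second variation and show that our embedded examples are unstable.

\section{Reduced Membrane Equation}

By rescaling we assume from now on that $c_o=1$. Our conventions are $\Delta X=2H\nu$ and
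$$L[u]:=\Delta u+\lVert d\nu\rVert^2u=2\,\delta_{u\nu}H\,.$$
With $h:=H+1$, the Euler-Lagrange equation is
\begin{equation}\label{EL}
\mathcal L[h]:=L[h]-2Hh^2=0\,.
\end{equation}
Its smooth solutions are real analytic (\cite{Mo}, Theorem 6.6.1). The following identity holds on every smooth surface.

\begin{lemma}\label{id}
Let $e$ be a unit vector, $\tau\ge0$, and $\zeta$ an affine function on $\R^3$ with gradient $\tau e$ which is positive along the surface. Then $g:=\nu\cdot e/\zeta$ satisfies
$$L[g]=-\frac2\zeta\,e\cdot\nabla(H+\tau g)-2\tau Hg^2\,.$$
\end{lemma}
\pf Translations preserve $H$, so $L[\zeta g]=L[\nu\cdot e]=-2e\cdot\nabla H$. On the other hand, $\Delta\zeta=2\tau H\zeta g$ gives $L[\zeta g]=\zeta L[g]+2\tau e\cdot\nabla g+2\tau H\zeta g^2$.\done

An axially symmetric disc satisfying \eqref{RME} is generated by a solution of
\begin{equation}\label{ode}
r'=\cos\varphi\,,\qquad z'=\sin\varphi\,,\qquad \varphi'=-\frac{2\cos\varphi}{z}-\frac{\sin\varphi}{r}-2\,,
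\end{equation}
with $r(0)=\varphi(0)=0$ and $z(0)=\widehat z$. The prime is the derivative with respect to the arc length $\sigma$ measured from the \emph{tip} $r=0$. This solution exists, generates an analytic surface, and depends continuously on $\widehat z>0$ (\cite{PP3}, Proposition 2.2; see also \cite{LPP}).

Define the \emph{force} $f$ and a complex variable $Z$ by
$$f:=-r\sin\varphi-r^2\,,\qquad Z:=\tfrac12+ire^{-i\varphi}\,.$$
Then \eqref{ode} gives
\begin{equation}\label{fZ}
f'=\frac{2r\cos^2\varphi}{z}\,,\qquad Z'=2iZ+\frac{2i\cos\varphi}{z}\left(Z-\tfrac12\right),\qquad |Z|^2=\tfrac14-f\,.
\end{equation}
As long as $z>0$, the force is positive for $\sigma>0$, and $-\sin\varphi=r+f/r$. Hence $z$ decreases and $f\le r\le1$. In particular, the solution continues as long as $z>0$.

Dropping the terms containing $1/z$ gives the unduloids, with constant force $f\in(0,1/4)$. There $Z$ rotates with angular speed $2$, so one period of the generating curve has length $\pi$ for every $f$. The necks are the points where $Z$ is real and positive. If $x<1/2$ is the radius of a neck, then $f=x(1-x)$, and $\ell:=2\pi x$ is the \emph{necksize}. The value $f=0$ gives a chain of unit spheres.

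For $0\le f<1/4$, the mean of $2r\cos^2\varphi$ over one period is
$$I(f):=\frac4\pi\int_x^{1-x}\sqrt{r^2-(r^2+f)^2}\,dr>0\,.$$
Differentiating under the integral shows that the mean of $\sin\varphi$ is $I'(f)/2<0$. Both means are continuous up to $f=0$. We set
\begin{equation}\label{Psi}
D(f):=\int_0^f\frac{ds}{\sqrt{I(s)}}\,,\qquad \Psi(f):=D(f)^2\,.
\end{equation}

\begin{lemma}\label{convex}
As a function of the necksize $\ell\in(0,\pi)$, $\Psi$ has positive first and second derivatives.
\end{lemma}
\pf Put $\varrho=1/2-x$, so that $D_x=2\varrho/\sqrt I>0$. The substitution $r=1/2+\varrho s$ gives
$$I=\frac{4\varrho^2}\pi\int_{-1}^1\sqrt{1-s^2}\,\sqrt{1+\varrho(1+s)}\,\sqrt{\tfrac{1+s}2+x(1-s)}\,ds\,.$$
Thus $I/(\varrho^2\sqrt x)$ decreases with $x$, and so $x^{1/4}D_x$ increases. This implies $D\le\frac43xD_x$ and $D_{xx}\ge-D_x/(4x)$. Therefore $\frac12\Psi_{xx}=D_x^2+DD_{xx}\ge\frac23D_x^2>0$.\done

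We now produce the discs which will close the ends. On them we use conformal coordinates $(t,\theta)\in[0,\infty)\times\Sp^1$, where $\theta$ is the angle of rotation, $dt=-d\sigma/r$, and $t=0$ on the boundary. The tip corresponds to $t=\infty$. The letters $c,C$ denote positive constants independent of $N$.

\begin{prop}\label{caps}
Let $f_o$ range over a compact interval in $(0,1/4)$. For all large integers $N$ there is an axially symmetric disc $C_{N,f_o}$ satisfying \eqref{RME}, depending continuously on $f_o$, with the following properties, uniformly in $f_o$.
\begin{enumerate}
\item[(i)] The height $z_N$ of its boundary satisfies $N/z_N\to\Psi'(f_o)/(2\pi)$. After translation by $-z_NE_3$, the discs converge smoothly on compact subsets of $[0,\infty)\times\Sp^1$ to the half unduloid of force $f_o$ which starts at a neck.
\item[(ii)] The area is at most $CN$, and $cN\le z\le CN$. The tip lies at least $cN$ above the boundary.
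\item[(iii)] We have $ce^{-t}\le r\le1$ and $r^2\lVert d\nu\rVert^2\le2+C/N$. The $t$-derivatives of $\log r$ and $\varphi$ of each positive order are uniformly bounded.
\item[(iv)] Where $\sigma\ge1/2$ we have $dz/dt\ge ce^{-t}$. The part $\sigma\le1$ lies in $\{t\ge cN\}$ and, up to translation, converges to a cap of the unit sphere.
\end{enumerate}
\end{prop}
\pf Let $\widehat z\to\infty$ and put $s=\sigma/\widehat z$. Fix $f_1<1/4$ larger than all the values $f_o$, and $0<\epsilon<\sqrt{I(f_1)/I(0)}$. Consider the solution as long as $f\le f_1$ and $z\ge\epsilon\widehat z$.

By \eqref{fZ}, the functions $f$ and $z/\widehat z$ are uniformly Lipschitz in $s$, and the argument $\omega$ of $Z$, with $\omega(0)=0$, satisfies $\omega'=2+O(1/\widehat z)$. On each $\sigma$-interval of length $\pi$, $Z$ stays within $O(1/\widehat z)$ of a uniform circular motion. Now $2r\cos^2\varphi$ and $\sin\varphi$ are bounded functions of $Z$, continuous except at $Z=1/2$. Their means over such an interval therefore differ from $I(f)$ and $I'(f)/2$ by $o(1)$, uniformly. Hence every limit $(\bar f,\bar z)$ of $(f,z/\widehat z)$ solves
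$$\frac{d\bar f}{ds}=\frac{I(\bar f)}{\bar z}\,,\qquad\frac{d\bar z}{ds}=\frac{I'(\bar f)}2\,,\qquad\bar f(0)=0\,,\quad\bar z(0)=1\,.$$
The only solution is given by
$$\bar z=\sqrt{I(\bar f)/I(0)}\,,\qquad s=D(\bar f)/\sqrt{I(0)}\,.$$
It has $\bar z>\epsilon$ while $\bar f\le f_1$. So we have uniform convergence on compact subintervals of $0\le s<D(f_1)/\sqrt{I(0)}$, and on these $\omega=2\sigma+O(1)$.

Take $\widehat z=\pi N\sqrt{I(0)}/D(f_o)$, and let $C_{N,f_o}$ be the part $0\le\omega\le2\pi N$. It depends continuously on $f_o$ because $\omega'>0$. Its boundary is at $\sigma=\pi N+O(1)$. There $Z>0$, the force tends to $f_o$, and $z_N/N\to\pi\sqrt{I(f_o)}/D(f_o)$. This proves (i) and (ii).

The principal curvatures multiplied by $r$ are $\sin\varphi$ and $f/r-r-2r\cos\varphi/z$. Since $|f/r-r|\le f/r+r\le1$, this gives the curvature bound in (iii). The remaining assertions of (iii) follow from
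$$(\log r)_t=-\cos\varphi\,,\qquad z_t=-r\sin\varphi\,,\qquad\varphi_t=\sin\varphi+2r+2r\cos\varphi/z\,.$$

Finally, $z_t=r^2+f$, which is bounded below where $f\ge f_o/2$. Where $f\le f_o/2$, the arc length to the boundary is at least $cN$, and hence $t\ge cN$. By \eqref{fZ}, the part $\sigma\le1$ converges to a spherical cap and $f\ge c/N$ for $\sigma\ge1/2$. This proves (iv).\done

\section{Closing the Ends of a Constant Mean Curvature Surface}

A \emph{$k$-unduloid} is a complete Alexandrov embedded surface of finite topology with $H\equiv-1$ and $k$ ends. Each end is exponentially asymptotic to an unduloid or a cylinder (\cite{KKS}). The surface is \emph{nondegenerate} if $L$ has no kernel in $L^2$.

Let $X_0:M\to\R^3$ be a nondegenerate $k$-unduloid, $k\ge3$, with no cylindrical end. Let $\Gamma$ be a finite group of its symmetries. All functions, weights and data in this section are taken to be $\Gamma$-invariant.

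A half unduloid is determined by the center $b$ of its initial neck, its unit direction $e$, and its force $f$. Let $\mathcal P$ be the manifold of $k$-tuples $p=(b_j,e_j,f_j)_{j=1}^k$ near the tuple $p_0$ of asymptotes of $M$. We take the initial necks far out on the ends. Each end is then parameterized by the coordinates $(t,\theta)$ of its asymptote, and it is the normal graph over the asymptote of a small function $v_0$. The rest of $M$ is called the core.

Fix $\alpha\in(0,1)$. Let $C^{m,\alpha}_\mu$ be the H\"older space whose norm on the ends is the supremum of $e^{\mu t}$ times the $C^{m,\alpha}$ norm on $[t,t+1]\times\Sp^1$. Let $\mathcal J$ be the space of solutions of $L[y]=0$ of subexponential growth. Let $\mathcal D\cong T_{p_0}\mathcal P$ be the space of normal velocities of the asymptotes, cut off to the ends. We use the following results (\cite{KKS,KMP,MP}), valid for $0<\mu<\sqrt2$.
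\begin{enumerate}
\item[(A)] The function $v_0$ and its derivatives are $O(e^{-\mu t})$.
\item[(B)] The space $\mathcal J$ is finite dimensional, and $L:C^{2,\alpha}_\mu\to C^{0,\alpha}_\mu$ is injective, with range the $L^2$ annihilator of $\mathcal J$.
\item[(C)] The map $L:C^{2,\alpha}_\mu\oplus\mathcal D\to C^{0,\alpha}_\mu$ is onto, with kernel $\mathcal J$. Through their asymptotes, the $k$-unduloids near $M$ form a submanifold $\mathcal M\subset\mathcal P$ with tangent space $\mathcal J$.
\end{enumerate}
These statements hold for weights below the first positive indicial root. That root is at least $\sqrt2$, because on an unduloid $r^2L=\partial_t^2+\partial_\theta^2+q$ with $q=r^2\lVert d\nu\rVert^2\le2$. The $\Gamma$-invariant versions follow by averaging.

Given weights $w_j>0$, define on $\mathcal P$
$$\mathcal W:=\sum_{j=1}^kw_j\Psi(f_j)\,.$$
We call $M$ a \emph{nondegenerate critical point} of $\mathcal W$ if $\mathcal W|_{\mathcal M}$ is critical at $p_0$ and the kernel of its Hessian consists only of infinitesimal rigid motions.

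\begin{theorem}\label{glue}
Assume that $M$ is a nondegenerate critical point of $\mathcal W$, and let $N_j(n)$ be integers with $n/N_j(n)\to w_j$. For every large $n$ there is a closed, $\Gamma$-invariant, real analytic Helfrich surface $\Sigma_n$, diffeomorphic to $M$ with its punctures filled in, such that:
\begin{enumerate}
\item[(i)] $\Sigma_n$ converges smoothly to $M$ on compact sets, and the $j$-th end is replaced by a small normal graph over a disc congruent to some $C_{N_j(n),f}$;
\item[(ii)] $\mathcal H[\Sigma_n]=O(1/n)$;
\item[(iii)] $\Sigma_n$ does not satisfy the reduced membrane equation in any coordinates;
\item[(iv)] $\Sigma_n$ is embedded if $M$ is embedded and the directions $e_j$ are distinct.
\end{enumerate}
\end{theorem}

The proof takes up the rest of this section. From now on $\mu=6/5$.

\subsection{A Uniform Estimate} The choice $1<\mu<\sqrt2$ gives an estimate which does not see the sizes of the necks.

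\begin{lemma}\label{est}
Let $0\le q(t)\le2$ and $|q_t|\le C_0$. If $u\in C^{2,\alpha}_\mu([T,\infty)\times\Sp^1)$ and $F=u_{tt}+u_{\theta\theta}+qu$, then
$$\lVert u\rVert_{C^{2,\alpha}_\mu(t\ge T+1)}\le C\Big(\lVert F\rVert_{C^{0,\alpha}_\mu(t\ge T)}+e^{\mu T}\sup_{t=T}|u|\Big),$$
where $C$ depends only on $C_0$ and $\alpha$.
\end{lemma}
\pf For a Fourier coefficient $u_m(t)$ with $|m|\le1$, put $E=(|u_m|^2+|\partial_tu_m|^2)^{1/2}$. Since $|1+m^2-q|\le2$, we have $|E_t|\le E+|F_m|$. As $e^tE\to0$, integration from infinity gives
$$E(t)\le\int_t^\infty e^{s-t}|F_m(s)|\,ds\le\frac{\lVert F\rVert\,e^{-\mu t}}{\mu-1}\,.$$
The $L^2(\Sp^1)$ norm $y(t)$ of the sum of the other modes satisfies $y_{tt}\ge2y-\lVert F(t,\cdot)\rVert_{L^2}$ wherever $y>0$. Since $\mu^2<2$, the maximum principle bounds $y$ by the required multiple of $e^{-\mu t}$. Interior Schauder estimates finish the proof.\done

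\subsection{Reduction to Finite Dimensions} Let $\tau=1/n$ or $\tau=0$, and let $p\in\mathcal P$. We define model ends $Y_j(t,\theta)$, with normals $\nu_j$, as follows.

For $\tau=1/n$, $Y_j$ is the disc $C_{N_j(n),f_j}$, moved so that its boundary has center $b_j$ and its axis points towards the tip in the direction $e_j$. We then put $a_j=n/z_{N_j(n)}$. For $\tau=0$, $Y_j$ is the half unduloid $(b_j,e_j,f_j)$, and $a_j=w_j\Psi'(f_j)/(2\pi)$. The coordinate $\theta$ is carried over from $p_0$ by the smallest rotation taking the original direction to $e_j$.

By Proposition \ref{caps}, $a_j$ and $Y_j$ are continuous in $(\tau,p)$, the latter in $C^\infty_{loc}$. We drop the index $j$ when working on one end. Put
$$\zeta(X):=\frac1a+\tau(X-b)\cdot e\,,\qquad g:=\frac{\nu\cdot e}{\zeta}\,.$$
On each model end we have $c\le\zeta\le C$ and $H+1+\tau g=0$.

Let $\chi(t)$ vanish on the core and near $t=0$, and equal $1$ for $t\ge1$. For $u\in C^{2,\alpha}_\mu$ define
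$$X:=(1-\chi)(X_0+u\nu_0)+\chi\left(Y_j+(v_0+u)\nu_j\right),$$
where $\nu_0$ is the normal of $X_0$. Thus $X=X_0$ when $(\tau,p,u)=(0,p_0,0)$.

We look for a Helfrich surface with $h=\tau\phi$, where $\phi:=\psi-\chi g$ and $\psi\in C^{2,\alpha}_\mu$ is a second unknown. With all geometric quantities computed for $X$, set
\begin{align*}
\mathcal E_1&:=H+1-\tau\phi\,,\\
\mathcal E_2&:=L[\psi]-2\nabla\chi\cdot\nabla g-g\Delta\chi+\tau\Big(\frac{2\chi}\zeta\,e\cdot\nabla(\phi+g)+2H(\chi g^2-\phi^2)\Big).
\end{align*}
Both expressions are of second order in $(u,\psi)$. For smooth $X$, Lemma \ref{id} gives
\begin{equation}\label{equiv}
L[\phi]-2\tau H\phi^2=\mathcal E_2+\frac{2\chi}\zeta\,e\cdot\nabla\mathcal E_1\,.
\end{equation}
For $t\ge1$ the second expression reduces to
\begin{equation}\label{E2}
\mathcal E_2=L[\psi]+\tau\Big(\frac2\zeta\,e\cdot\nabla\psi+2H\psi(2g-\psi)\Big),
\end{equation}
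which vanishes when $\psi=0$, whatever $u$ is. Its linear part on a model end is the factor $P^*+2/z^2$ of the Jacobi operator in \cite{PP4}.

Choose a basis $y_1,\dots,y_m$ of $\mathcal J$ such that $y_1,\dots,y_d$ span the normal components of the $\Gamma$-invariant Killing fields. By unique continuation there are smooth functions $\eta_i$, supported in the interior of the core, with $\int_M\eta_iy_l\,d\Sigma=\delta_{il}$.

\begin{prop}\label{red}
There are $\epsilon,B>0$ such that, for $(\tau,p)$ near $(0,p_0)$, the system
\begin{equation}\label{sys}
\mathcal E_1=\sum_{i=1}^m\lambda_i\eta_i\,,\qquad\mathcal E_2=\sum_{i=1}^m\kappa_i\eta_i
\end{equation}
has a unique solution $(u,\psi,\lambda,\kappa)$ with $\lVert u\rVert_{C^{2,\alpha}_\mu}\le\epsilon$ and $\lVert\psi\rVert_{C^{2,\alpha}_\mu}\le B$. The functions $u,\psi$ are smooth. The solution is continuous in $(\tau,p)$, with the $C^\infty_{loc}$ topology on $u$ and $\psi$. At $(0,p_0)$ we have $u=0$ and $\lambda=0$.
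\end{prop}
\pf Put $v=v_0+u$, and let $|\cdot|$ denote the $C^{2,\alpha}$ norm on $[t,t+1]\times\Sp^1$. Let $\Lambda=\partial_t^2+\partial_\theta^2+q$, where $r$ and $q=r^2\lVert d\nu\rVert^2$ refer to the model end. By Proposition \ref{caps}(iii), these pieces of the model ends form a precompact family of smooth immersions after translation and dilation by $1/r(t)$. The dilated graph function has norm
$$|v|/r\le Ce^{-t/5}\lVert v\rVert_{C^{2,\alpha}_\mu}\,,$$
which is small. Taylor's formula and \eqref{E2} give, for $t\ge1$ and in $C^{0,\alpha}$,
\begin{equation}\label{exp}
\begin{split}
2r^2\mathcal E_1&=\Lambda v+O\left(\tau|v|+\tau|\psi|+|v|^2/r\right),\\
r^2\mathcal E_2&=\Lambda\psi+O\left((\tau+|v|/r)|\psi|+\tau|\psi|^2\right).
\end{split}
\end{equation}
The constants are uniform, and the expansions may be differentiated in $v$ and $\psi$.

Let $\rho=1-\chi+\chi r$. Let $A_1$ be the derivative of $2\rho^2\mathcal E_1$ with respect to $u$ at $u=0$, and let $A_2=\rho^2L$ at $u=0$. We claim that
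$$(u,\lambda)\mapsto A_1u-2\sum\lambda_i\eta_i\,,\qquad(\psi,\kappa)\mapsto A_2\psi-\sum\kappa_i\eta_i$$
are isomorphisms $C^{2,\alpha}_\mu\times\R^m\to C^{0,\alpha}_\mu$ with uniformly bounded inverses $G_1,G_2$.

At $(0,p_0)$ they are isomorphisms by (B), since there $A_1u=\rho^2L[\vartheta u]$ for a function $\vartheta$ close to $1$. Now let $A$ be any convex combination of $A_i$ and its value at $(0,p_0)$. On the ends, $A$ differs from an operator as in Lemma \ref{est} by one whose coefficients are $O(\tau+e^{-t/5})$. For a fixed large $T$ and small $\tau$ we can absorb this error and obtain
$$\lVert u\rVert_{C^{2,\alpha}_\mu}\le C\Big(\lVert Au\rVert_{C^{0,\alpha}_\mu}+\sup_{M_T}|u|\Big),$$
where $M_T$ is the union of the core and the sets $\{t\le T\}$.

Suppose that a sequence of pairs $(u,\lambda)$ of norm one had images tending to zero, as $(\tau,p)\to(0,p_0)$. A subsequence would converge locally to an element of the kernel at $(0,p_0)$, hence to zero. This contradicts the last estimate. The claim now follows by the method of continuity.

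The system \eqref{sys} is equivalent to $(u,\lambda)=G_1R_1$ and $(\psi,\kappa)=G_2R_2$, where
$$R_1=A_1u-2\rho^2\mathcal E_1\,,\qquad R_2=A_2\psi-\rho^2\mathcal E_2\,.$$
At $u=\psi=0$, the function $R_1$ is uniformly $O(e^{-4t/3})$ by (A) and \eqref{exp}. It tends to zero locally as $(\tau,p)\to(0,p_0)$, and therefore also in $C^{0,\alpha}_\mu$. For $\lVert u\rVert\le\epsilon$ and $\lVert\psi\rVert\le B$ we thus have
\begin{align*}
\lVert R_1\rVert&\le o(1)+C\epsilon^2+C\tau B\,,&\lVert D_uR_1\rVert&\le C\epsilon\,,&\lVert D_\psi R_1\rVert&\le C\tau\,,\\
\lVert R_2\rVert&\le C+C\epsilon B+C_B\tau\,,&\lVert D_uR_2\rVert&\le C_B\,,&\lVert D_\psi R_2\rVert&\le C\epsilon+C_B\tau\,.
\end{align*}
Choose $B$ large, then $\epsilon$ small, then $\delta\ll1/C_B$, and finally $(\tau,p)$ close to $(0,p_0)$. We obtain a contraction of this set in the norm $\lVert u\rVert+\delta\lVert\psi\rVert$.

Smoothness follows from elliptic regularity. Every local limit of solutions solves the limiting system and obeys the same bounds, so uniqueness implies continuity.\done

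We denote the resulting immersion by $X_{\tau,p}$.

\begin{lemma}\label{tips}
For $\tau>0$, $X_{\tau,p}$ extends smoothly across the tips to an immersion of a closed surface. If $X_0$ is an embedding and the $e_j$ are distinct, then this extension, and also $X_{0,p}$, is an embedding for $(\tau,p)$ near $(0,p_0)$.
\end{lemma}
\pf Near a tip, $r$ is comparable to $e^{-t}$. In Cartesian coordinates, the derivatives of $v$ and $\psi$ of order $i\le2$ are $O(r^{\mu-i})$, so both functions belong to $W^{2,9/4}$. The surface is therefore a $W^{2,9/4}$ graph near the tip. Its mean curvature $-1+\tau(\psi-g)$ is H\"older continuous, so the graph has H\"older continuous second derivatives. By \eqref{E2}, the same is true of $\psi$. Iteration gives smoothness.

For the second assertion, consider the part $t\ge T$ of one end, with $T$ large and fixed. Since $|v|<r$ and $\nu_j$ lies in the meridian plane, each curve $\theta={\rm const.}$ stays in its own meridian half plane. It is enough to show that these curves are simple.

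The perturbation changes $dz/dt$ by $O(e^{-\mu t})$. By Proposition \ref{caps}(iv), the height therefore remains strictly monotone where $\sigma\ge1/2$. The part $\sigma\le1$ is $C^1$ close to a spherical cap. On it the distance to the axis is strictly monotone, and the points with $\sigma\le1/2$ lie higher than the point $\sigma=1$. So the curves are simple. For $\tau=0$ it suffices to note that $dz/dt\ge f$.

Each end stays within distance $2$ of the ray from $b_j$ in the direction $e_j$, and these rays diverge. Hence, for a fixed large $T'>T$, the part $t\ge T'$ of each end misses $M_T$ and the other ends. On the compact set $M_{T'}$ the immersion is $C^1$ close to the embedding $X_0$.\done

\subsection{The Finite Dimensional Problem} We first study $\tau=0$. In this case $\lambda$ and $\kappa$ are smooth functions of $p$. To see this, reparameterize the model unduloids by arc length outside a compact set. Their period is then $\pi$ for every $p$, so \eqref{sys} depends smoothly on $p$ in spaces with a fixed small exponential weight. By (B), the Implicit Function Theorem gives a smooth family of solutions, and local uniqueness identifies it with ours.

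The first equation is now $H+1=\sum\lambda_i\eta_i$. If $y$ is the normal velocity of $X_{0,p}$ at $p_0$ in a direction $\dot p$, then $L[y]=2\sum\dot\lambda_i\eta_i$. By (C), $\lambda(0,\cdot)$ is a submersion at $p_0$ and its zero set is $\mathcal M$. In particular $\dim\mathcal P=2m$.

Let $p\in\mathcal M$. By \eqref{equiv}, $L[\phi]=\sum\kappa_i\eta_i$, and $\phi$ is asymptotic to $-a_j\nu\cdot e_j$ on the $j$-th end. For $\dot p\in T_p\mathcal P$ with normal velocity $y$, we claim that
\begin{equation}\label{green}
\int_M\left(yL[\phi]-\phi L[y]\right)d\Sigma=2\pi\sum_ja_j\dot f_j=d\mathcal W(\dot p)\,.
\end{equation}
Apply Green's identity on regions bounded by distant necks. Up to errors tending to zero, the boundary terms may be computed on the asymptotes. On a neck of radius $x$, the function $\nu\cdot e$ vanishes and its outward conormal derivative is $2-1/x$. Also $\oint y\,ds=2\pi x\dot x$, since the normal components of Killing fields have mean zero there. The boundary term is thus $2\pi a(1-2x)\dot x=2\pi a\dot f$, which proves \eqref{green}.

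For $\dot p\in T_p\mathcal M$, formula \eqref{green} reads
$$\sum_i\kappa_i\int_M\eta_iy\,d\Sigma=d\mathcal W(\dot p)\,.$$
Consequently $\kappa(0,p_0)=0$, and the derivative of $\kappa(0,\cdot)$ along $\mathcal M$ at $p_0$ is the Hessian of $\mathcal W|_{\mathcal M}$ in the basis $y_i$.

\medskip\noindent{\it Proof of Theorem \ref{glue}.\:} Let $\mathcal P'\subset\mathcal P$ be a submanifold of codimension $d$ through $p_0$, transverse to the directions of the invariant Killing fields. Consider
$$\Phi_\tau:=(\lambda_1,\dots,\lambda_m,\kappa_{d+1},\dots,\kappa_m):\mathcal P'\longrightarrow\R^{2m-d}\,.$$
We have $\Phi_0(p_0)=0$. A vector in the kernel of $D\Phi_0(p_0)$ is tangent to $\mathcal M$ and is orthogonal, with respect to the Hessian, to $y_{d+1},\dots,y_m$. It is also orthogonal to $y_1,\dots,y_d$, because $\mathcal W$ is invariant under rigid motions. By hypothesis it is an infinitesimal rigid motion, and by transversality it is zero.

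Thus $\Phi_0$ is a local diffeomorphism. The continuous maps $\Phi_{1/n}$ converge uniformly to $\Phi_0$ near $p_0$. By Brouwer's degree they have zeros $p_n\to p_0$.

Let $\Sigma_n$ be the closed surface given by $X_{1/n,p_n}$. On it $h=\tau\phi$, and \eqref{equiv} gives
$$\mathcal L[h]=\tau\sum_{i\le d}\kappa_i\eta_i\,.$$
Let $K_l$, $l\le d$, be Killing fields with $K_l\cdot\nu_0=y_l$. Since $\mathcal H$ is invariant under rigid motions, $\int_{\Sigma_n}\mathcal L[h]\,K_l\cdot\nu\,d\Sigma=0$. The matrix $\int\eta_i\,K_l\cdot\nu\,d\Sigma$ tends to the identity, so the remaining $\kappa_i$ vanish. Hence $\Sigma_n$ is a Helfrich surface.

Statement (i) holds by construction, and (iv) is Lemma \ref{tips}. Since $|h|\le C/n$ and the area is at most $Cn$, we get (ii).

If (iii) failed along a subsequence, we would have $(s_n-\tau X\cdot E_n)\phi=\nu\cdot E_n$ for some numbers $s_n$ and unit vectors $E_n$. In the limit, $\phi=\nu\cdot E$ on $M$ for a constant vector $E$, possibly zero. A noncylindrical unduloid is not invariant under a one parameter group of translations, so $E=-a_je_j$ for every $j$. Then all the $e_j$ coincide. This contradicts the balancing formula $\sum f_je_j=0$ of \cite{KKS}.\done

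\section{Applications to Helfrich Spheres}

We recall the classification of \emph{coplanar} $k$-unduloids of genus zero. Such a surface is symmetric across a plane, say $\{z=0\}$. Its upper half $M^+$ is a disc with $\nu_3>0$ in the interior.

Identify $\R^3$ with the imaginary quaternions, and let $J$ be the rotation by a right angle in the tangent planes, with the orientation convention of \cite{GKS1}. The equation $d\widetilde X=\widetilde X\,dX\circ J$ defines an isometric minimal immersion $\widetilde X:M^+\to\Sp^3$, the \emph{conjugate cousin}. The map
$$\Pi:=\widetilde XE_3\widetilde X^{-1}:M^+\longrightarrow\Sp^2$$
is a local diffeomorphism in the interior, and it collapses the $k$ boundary curves to points $P_1,\dots,P_k$. The metric induced by $\Pi$ is called a $k$-point metric. We need the following results.
\begin{enumerate}
\item[(D)] (\cite{GKS2}) The $k$-point metric classifies the surface up to rigid motions, and the necksizes are the distances ${\rm dist}(P_{j-1},P_j)$. Every spherical $k$-gon gives a $k$-point metric, and hence a surface, by attaching to each edge an infinite chain of spheres slit along that edge.
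\item[(E)] (\cite{GKKRS}) All these surfaces are nondegenerate. The points $P_1,\dots,P_k$, modulo rotations, are analytic local coordinates on their moduli space.
\end{enumerate}

Let $\ell=(\ell_1,\dots,\ell_k)$ satisfy $0<\ell_j<\pi$ and $\sum\ell_j=2\pi$. Let $M_\ell$ be the surface given by (D) when the $k$-gon is a hemisphere whose boundary is divided into edges of lengths $\ell_j$. Write $F(\ell_j)$ for $\Psi$ as a function of the necksize.

\begin{prop}\label{crit}
Let $w_j=1/F'(\ell_j)$, and let $\Gamma$ be a finite group of symmetries of $M_\ell$ containing the reflection across $\{z=0\}$. Then $M_\ell$ is a nondegenerate critical point of $\mathcal W$.
\end{prop}
\pf Suppose first that $\Gamma$ is generated by the reflection. By (D) and (E) we must study the function $\sum w_jF({\rm dist}(P_{j-1},P_j))$ modulo rotations. Its first variation is that of the perimeter, which vanishes because the polygon is a closed geodesic.

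Let $\xi_j$ and $\upsilon_j$ be the displacements of $P_j$ tangent and normal to the equator. The Hessian is
\begin{equation}\label{hess}
\sum_jw_jF''(\ell_j)(\xi_j-\xi_{j-1})^2+\int_0^{2\pi}\left(\upsilon_s^2-\upsilon^2\right)ds\,,
\end{equation}
where $\upsilon$ interpolates the values $\upsilon_j$ and solves $\upsilon_{ss}+\upsilon=0$ on each edge. By Lemma \ref{convex}, the kernel of the first form consists of the constant $\xi$. The kernel of the second consists of those $\upsilon$ with no corners, that is, of the combinations of $\cos s$ and $\sin s$. Together these are exactly the rotations of $\Sp^2$.

For larger $\Gamma$ the Hessian is $\Gamma$-invariant. So an invariant vector which is orthogonal to all invariant vectors lies in the kernel just computed.\done

\begin{theorem}\label{immersed}
Let $c_o>0$ and $k\ge3$. Each $M_\ell$, rescaled by $1/c_o$, is a limit of immersed real analytic Helfrich spheres with $k$ arms and energies tending to zero. These spheres do not satisfy the reduced membrane equation and are not axially symmetric.
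\end{theorem}
\pf Apply Theorem \ref{glue} and Proposition \ref{crit}. The spheres have nonconstant mean curvature, so by \cite{PP2}, Theorem 4.1, axial symmetry would imply the reduced membrane equation.\done

Coplanar $k$-unduloids often intersect themselves, so embeddedness needs a proof. Let $M_k$ denote $M_\ell$ when all $\ell_j=2\pi/k$. Its $k$-point metric has dihedral symmetry. By the uniqueness in (D), $M_k$ is invariant under the group $D_{kh}$, of order $4k$, of symmetries of a regular plane $k$-gon in $\R^3$. Surfaces with this symmetry were first constructed in \cite{G}. The vector $V$ used below is the spinning sphere of \cite{KKR}.

\begin{prop}\label{emb}
The surfaces $M_3$ and $M_4$ are embedded.
\end{prop}
\pf Let $PP'$ be an edge of the hemisphere. A fundamental domain $\Omega\subset M^+$ for the dihedral group consists of two pieces. One is the triangle whose vertices are the pole, $P$, and the midpoint of $PP'$. The other is the half of the attached chain of slit spheres lying over the points closer to $P$ than to $P'$.

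The boundary of $\Omega$ consists of three curves. The curve $\gamma_1$ goes from the pole out along the end, and $\gamma_2$ goes from the pole to $\{z=0\}$. Both lie in vertical planes of symmetry. The curve $\gamma\subset\{z=0\}$ goes from the endpoint of $\gamma_2$ out along the end, and $\Pi(\gamma)=P$. By the description of $\Omega$,
\begin{equation}\label{omit}
\Pi\ne\pm P\quad\text{on }\Omega\setminus\gamma\,.
\end{equation}
Since $\nu_3>0$, the curves $\gamma_1$ and $\gamma_2$ project injectively to horizontal lines. We choose coordinates so that $\gamma_1$ projects onto the positive $x$-axis and $\gamma_2$ onto a segment from the origin with polar angle $\pi/k$.

Put $V:=\widetilde X^{-1}P\widetilde X$. This unit vector satisfies
\begin{equation}\label{V}
dV=2V\times(dX\circ J)\,,\qquad V\cdot E_3=\Pi\cdot P\,.
\end{equation}
By \eqref{omit}, its horizontal part does not vanish on $\Omega\setminus\gamma$. Along $\gamma$ we have $V=E_3$, and the conormal derivative of $V$ is $\pm2\nu$. Hence there is a continuous function $\Theta$ on $\Omega$ such that $(\cos\Theta,\sin\Theta,0)$ is parallel to the horizontal part of $V$ off $\gamma$, and to $\nu$ on $\gamma$. We claim that $\Theta$ can be chosen so that
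\begin{equation}\label{range}
\pi/k\le\Theta\le\pi-\pi/k\,.
\end{equation}

By \eqref{V}, along a curve of planar symmetry $V$ rotates about the normal of the plane. Along $\gamma_2$, therefore, $V$ stays parallel to the plane of $\gamma_2$, and we may take $\Theta=\pi/k$ there. At the pole $V$ is horizontal, because $\Pi\cdot P=0$. It follows that $|V\cdot E_2|=\sin(\pi/k)$ along $\gamma_1$, which gives \eqref{range} on $\gamma_1$.

Now cut $\Omega$ along a curve from $\gamma$ to $\gamma_1$ close to a quarter of a distant neck. Its length is close to $\pi/(2k)$ and its conormal is close to $\pm E_1$. Along it, $V$ starts at $E_3$ and turns by about $\pi/k$ around an axis close to $E_1$. So $\Theta$ is close to $\pi/2$ modulo $\pi$ on this curve. By continuity with its values on $\gamma_1$, it is close to $\pi/2$.

If \eqref{range} failed on the compact part of $\Omega$ thus cut off, $\Theta$ would attain an extreme value $\Theta_0$ outside that range, at an interior point or at an interior point of $\gamma$. The set
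$$\{q\in\Sp^3\,:\,(q^{-1}Pq)\cdot(-\sin\Theta_0,\cos\Theta_0,0)=0\}$$
is the preimage of a great circle under a Hopf map. It is therefore a minimal Clifford torus, and it contains $\widetilde X(\gamma)$. At the extreme point the minimal surface $\widetilde X$ is tangent to this torus and lies locally on one side of it. By the interior or boundary maximum principle and analyticity, $\Theta\equiv\Theta_0$. This contradicts $\Theta=\pi/k$ on $\gamma_2$ and proves \eqref{range}.

It follows that $\gamma$ is a graph $y=G(x)$ over a half line $x\ge x_0>0$, with $|G'|\le\cot(\pi/k)$. It starts on the line $y=x\tan(\pi/k)$ and is perpendicular to it. For $k\le4$ we have $\cot(\pi/k)\le\tan(\pi/k)$, and hence
$$G(x)<x\tan(\pi/k)\qquad\text{for }x>x_0\,.$$
Extend $G$ by $x\tan(\pi/k)$ on $[0,x_0]$.

The vertical projection of $\Omega$ is proper, and it is an orientation preserving local diffeomorphism off $\gamma$. So the number of preimages of a point not on the projected boundary is the winding number of that boundary. This number is $1$ if $0<y<G(x)$, it would be $-1$ if $G(x)<y<0$, and it is $0$ otherwise. Thus $G\ge0$. Points just above the positive $x$-axis have preimages near $\gamma_1$, so in fact $G>0$ for $x>0$.

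Consequently $\Omega$ is a graph over $\{0\le y\le G(x)\}$. It lies in the wedge between the three planes of symmetry and meets its faces only along $\gamma_1$, $\gamma_2$ and $\gamma$. Its images under $D_{kh}$ form an embedded surface.\done

We can now prove the main result.

\begin{theorem}\label{main}
Let $c_o>0$ and $k\in\{3,4\}$. Let $\Gamma$ be either $D_{kh}$ or the group generated by one reflection. There is a sequence of pairwise noncongruent, embedded, real analytic Helfrich spheres with $k$ arms whose full symmetry group is $\Gamma$ and whose energies tend to zero. None of them is axially symmetric, and none satisfies the reduced membrane equation.
\end{theorem}
\pf If $\Gamma=D_{kh}$, take $M=M_k$. Otherwise take $M=M_\ell$, with distinct $\ell_j$ close to $2\pi/k$. The ends of $M_k$ have distinct directions. By (E), Proposition \ref{emb} and the case $\tau=0$ of Lemma \ref{tips}, $M$ is embedded with distinct directions in both cases.

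A symmetry of $M$ permutes the ends, preserving their necksizes and, up to reversal, their cyclic order. If it fixes every end, it is the identity or the reflection across $\{z=0\}$. So the symmetry group of $M$ is $\Gamma$.

Theorem \ref{glue} and Proposition \ref{crit} give embedded Helfrich spheres $\Sigma_n$. Their diameters tend to infinity, so a subsequence is pairwise noncongruent. It remains to find their symmetry groups $S_n\supset\Gamma$.

The surface $\Sigma_n$ is at bounded Hausdorff distance from a union of $k$ segments issuing from the origin. Their lengths tend to infinity and their directions have distinct limits. Hence the elements of $S_n$ move the origin by a uniformly bounded amount, and every sequence of elements of the $S_n$ subconverges to a symmetry of $M$. For large $n$, therefore, $S_n$ lies in an arbitrarily small neighborhood of the finite group $\Gamma$. Its elements near the identity form a subgroup, which is trivial because a Lie group has no small subgroups. Thus $S_n=\Gamma$.\done

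\section{Second Variation}

We return to the setting of Theorem \ref{glue}. Let $\dot p_*\in T_{p_0}\mathcal P$ be the vector which translates the $j$-th asymptote with velocity $-a_je_j$. It is tangent to $\mathcal M$, because it describes the asymptotics of the Jacobi field $\phi$ on $M$.

\begin{prop}\label{second}
There are variations of $\Sigma_n$ for which
$$n\,\delta^2\mathcal H[\Sigma_n]\longrightarrow{\rm Hess}(\mathcal W|_{\mathcal M})(\dot p_*,\dot p_*)\,.$$
\end{prop}
\pf On $\Sigma_n$ consider the variation $X+sW$, where
$$W:=(1-\chi+\chi a\zeta)\,\phi\,\nu-\chi a\,e^T$$
and $e^T$ is the tangential part of $e$. Dots will denote $s$-derivatives at $s=0$.

On the core and for $t\le1$ we have $a\zeta=1+O(\tau)$, $L[\phi]=2\tau H\phi^2$ and $\nabla H=\tau\nabla\phi$. So $\dot H=O(\tau)$ there. For $t\ge1$ we have $W=-ae+a\zeta\psi\nu$, and \eqref{E2} gives
$$\dot H=\tfrac a2L[\zeta\psi]=a\tau H\psi(\zeta\psi-\nu\cdot e)=O(\tau e^{-\mu t})\,.$$
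Schauder estimates on the dilated pieces used for \eqref{exp} give
$$|dW|\le Ce^{-\mu t}/r\,,\qquad|\ddot H|\le Ce^{-2\mu t}/r^3\,.$$
Moreover $d\Sigma\le Cr^2\,dt\,d\theta$, $r\ge ce^{-t}$ and $h=\tau\phi=O(\tau)$. Therefore
$$\delta^2\mathcal H=2\tau\int_{\Sigma_n}\phi\ddot H\,d\Sigma+O(\tau^2)\,.$$
By dominated convergence, $n\,\delta^2\mathcal H\to2\int_M\phi\ddot H\,d\Sigma$, where $\ddot H$ now refers to the limiting variation of $M$.

The limiting variation has normal velocity $\phi$, and its asymptotes $p(s)$ are translates of the original ones, with velocity $\dot p_*$. The family $X_{0,p(s)}$ has the same asymptotes. By nondegeneracy it also has the same normal velocity. Since $H$ is constant to first order, we may reparameterize so that the two families agree to first order, without changing $\ddot H$. Their values of $\ddot H$ then differ by $L$ applied to an exponentially decaying function, which is orthogonal to $\phi$. We may thus use $X_{0,p(s)}$, and we get
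$$2\int_M\phi\ddot H\,d\Sigma=2\sum_ic_i\ddot\lambda_i\,,\qquad c_i:=\int_M\phi\eta_i\,d\Sigma\,.$$

By \eqref{green}, the function $\mathcal W+2\sum c_i\lambda_i$ is critical at $p_0$ on all of $\mathcal P$, and it equals $\mathcal W$ on $\mathcal M$. Its second derivative along $p(s)$ is therefore the Hessian in the statement. Since $\mathcal W$ is constant along $p(s)$, the result follows.\done

\begin{theorem}
The embedded Helfrich spheres constructed in Theorem \ref{main} are unstable when $n$ is large and $\ell$ is sufficiently close to $(2\pi/k,\dots,2\pi/k)$.
\end{theorem}
\pf For $M_k$, the vector $\dot p_*$ is $D_{kh}$-invariant and is not a rigid motion. Modulo rotations, it therefore moves all the $P_j$ off the equator with the same nonzero speed. For unit speed, \eqref{hess} equals $-2k\tan(\pi/k)<0$. The Hessian and $\dot p_*$ depend continuously on $\ell$, so this sign persists for nearby $M_\ell$. Now apply Proposition \ref{second}.\done

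\begin{remark}
For $k\ge5$ we do not claim that the spheres of Theorem \ref{immersed} are embedded. We also do not know whether an embedded Helfrich sphere can have no symmetry at all, or whether a nonround one can be stable.
\end{remark}

\end{document}
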